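\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\var}{{\bf Var}}
\newcommand{\cD}{\mathcal D}
\newcommand{\sG}{\mathscr G}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\title{The bondage number of random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bondage number of a graph is the least number of edges that must be deleted to increase its domination number. Mitsche, P\'erez-Gim\'enez and Pra{\l}at proved that the bondage number of $\sG(n,p)$ has order $pn$ when $n^{-1/3+\eps}\le p\le 1-\eps$ and the expected number of dominating sets of the critical size is large. We give a short, self-contained proof of their theorem, under a slightly weaker hypothesis. It rests on a single second moment sum and the Cauchy--Schwarz inequality. We also shorten the derivation of the two consequences that they draw from the theorem.
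\end{abstract}

\section{Introduction}

We work with the two usual models of a random graph on $[n]=\{1,\dots,n\}$ (see~\cite{JLR}). In the \textbf{binomial random graph} $\sG(n,p)$, the pairs of vertices are edges independently with probability $p=p_n$. In the \textbf{random graph process}, the pairs are inserted one by one in a uniformly random order. The graph $\G(n,m)$ reached after $m$ steps is distributed as $\sG(n,p)$ conditioned on having $m$ edges.

An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. We always take $n$ to be large, and logarithms are natural. The constants implicit in $O$, $\Omega$ and $\Theta$ may depend on the constants in the hypotheses, such as $\eps$, but not on running indices.

\bigskip

A set $D$ of vertices of a graph $G$ is \textbf{dominating} if each vertex outside $D$ has a neighbour in $D$. The least size of such a set is the \textbf{domination number} $\gamma(G)$. If $G$ has an edge, its \textbf{bondage number} is
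\[
b(G)=\min\{|B| : B\subseteq E(G),\ \gamma(G-B)>\gamma(G)\}.
\]
The parameter goes back to Bauer et al.~\cite{Bauer} and Fink et al.~\cite{Fink}, and is surveyed in~\cite{Xu}. Those two papers already bound it in terms of the maximum degree:
\begin{equation}\label{eq:upper}
b(G)\le 2\Delta(G)-1.
\end{equation}
Indeed, take an edge $xy$ and delete all edges at $x$ and at $y$. Any dominating set of the new graph contains both $x$ and $y$, and it still dominates $G$ when $y$ is left out.

Two-point concentration of $\gamma(\sG(n,p))$ was proved for dense graphs by Weber~\cite{Weber} and by Wieland and Godbole~\cite{WG}. It was extended to $p\gg\log^2n/\sqrt n$ by Glebov, Liebenau and Szab\'o~\cite{GLS}, and to $p\ge n^{-2/3}\log^3n$ by Bohman, Warnke and Zhu~\cite{BWZ}. Ganesan~\cite{Ganesan} studied its first-order behaviour when a set of pairs fixed in advance is deleted. For the bondage number, the deleted edges may depend on the graph, and an increase by one matters. Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{MPP} showed that~\eqref{eq:upper} nevertheless gives the right order for a wide range of random graphs. Theirs is the only proof of this that we know.

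The proof in~\cite{MPP} assigns to each edge a ``damage'', which is split into a light and a heavy part. Each part is controlled by a variance estimate, followed by a dyadic classification of the vertices or edges where it is unusually large. The variance of the heavy part needs a passage to $\sG(n-1,p)$ and a term-by-term analysis of sums of products of binomial probabilities. Part of the second moment calculation is imported from~\cite{GLS}.

We keep the basic idea of~\cite{MPP}, which is to distinguish between vertices with few and with many neighbours in a dominating set. Two observations replace the rest. First, the Cauchy--Schwarz inequality bounds the effect of all small sets of edges at once by two sums of squares over the whole graph, so exceptional vertices and edges never have to be identified. Second, the count that plays the role of the heavy damage need not be concentrated. A crude bound on its uncentred second moment suffices, and one calculation then handles both sums.

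\section{Results}

Write $q=1-p$. The expected number of dominating $k$-sets in $\sG(n,p)$ is
\[
f(n,k,p)=\binom nk(1-q^k)^{n-k}.
\]
As in~\cite{MPP}, the critical size is
\[
r=r_n=\min\{k\ge1 : f(n,k,p)>1/(pn)\}.
\]
We state the three theorems of~\cite{MPP} in their original order. The third is the main one, and the first two follow from it.

\subsection{Random Graph Process}

For each $k$ in a wide range, there is a moment of the process at which the domination number is $k$ and~\eqref{eq:upper} is tight up to a constant factor.

\begin{thm}[\cite{MPP}]\label{thm:process}
Fix $\eps>0$, and let $k=k_n$ be an integer with $\eps\log n\le k\le n^{1/3-\eps}$. There is $m=m_n$ for which a.a.s.
\[
\gamma(\G(n,m))=k\qquad\text{and}\qquad b(\G(n,m))=\Theta(\Delta(\G(n,m)))=\Theta(m/n).
\]
\end{thm}

\subsection{Binomial Random Graph}

If $p_n$ varies regularly, the same conclusion holds in the binomial model for almost all $n$. Call $I\subseteq\nat$ \textbf{dense} if $|I\cap[n]|/n\to1$.

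\begin{thm}[\cite{MPP}]\label{thm:binomial}
Fix $\eps>0$ and let $n^{-1/3+\eps}\le p\le1-\eps$. Assume that $p_{n+1}/p_n=1-\Theta(h_n/n)$ for some non-increasing sequence $h_n\ge0$. Then, as $n\to\infty$ through a suitable dense set, a.a.s.
\[
\gamma(\sG(n,p))=r\qquad\text{and}\qquad b(\sG(n,p))=\Theta(\Delta(\sG(n,p)))=\Theta(pn).
\]
\end{thm}

\subsection{General Result}

\begin{thm}\label{thm:main}
Fix $\eps>0$, and let $n\to\infty$ through an infinite set of integers on which
\begin{equation}\label{eq:hyp}
f(n,r,p)\ge n^3.
\end{equation}
\begin{itemize}
\item[(i)] If $\log^2n/\sqrt n\ll p\le1-\eps$, then a.a.s.\ $\gamma(\sG(n,p))=r$.
\item[(ii)] If $n^{-1/3+\eps}\le p\le1-\eps$, then a.a.s.\ $b(\sG(n,p))=\Theta(\Delta(\sG(n,p)))=\Theta(pn)$.
\end{itemize}
\end{thm}

\begin{remark}
Theorem~3 of~\cite{MPP} assumes that $f(n,r,p)\ge\exp(\omega\log n)$ for some $\omega\to\infty$. For the bondage number it assumes this at both $n-1$ and $n$. It is therefore contained in Theorem~\ref{thm:main}.
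\end{remark}

Section~\ref{sec:prelim} estimates $r$ and deduces Theorems~\ref{thm:process} and~\ref{thm:binomial} from Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:r} and Sections~\ref{sec:second} and~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Chernoff's bound states that a binomial random variable $W$ satisfies $\pr(|W-\ex W|\ge x\,\ex W)\le2\exp(-x^2\,\ex W/3)$ for $0<x\le1$ (see~\cite[Corollary~2.3]{JLR}). By the union bound, if $pn\gg\log n$ then
\begin{equation}\label{eq:degrees}
\text{a.a.s.\ all degrees in $\sG(n,p)$ are $(1+o(1))pn$.}
\end{equation}

From now on, $a=q^r$ denotes the probability that a given vertex outside a given $r$-set has no neighbour in it. Sharper versions of the following estimates appear in~\cite{GLS,MPP}. We need only orders of magnitude, which can be read off from the definition of $r$.

\begin{lem}\label{lem:r}
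Let $n^{-1/2}\le p\le1-\eps$.
\begin{itemize}
\item[(i)] We have $r=\Theta(\log n/p)$, $pr\le2\log n$ and $a=\Theta(\log^2n/(pn))$.
\item[(ii)] The ratio $f(n,k+1,p)/f(n,k,p)$ exceeds $1$ for $1\le k<n/2$, and is at least $\exp(\Omega(\log^2n))$ for $1\le k\le r$.
\end{itemize}
\end{lem}

\begin{proof}
For $k=\lceil\log n/p\rceil$ we have $q^k\le1/n$, and so $f(n,k,p)\ge n(1-1/n)^n>1$. Hence $r\le2\log n/p$. Next,
\[
1/n<f(n,r,p)\le n^re^{-(n-r)a}
\]
gives $a=O(r\log n/n)=O(\log^2n/(pn))$. In particular $q^r\le n^{-1/3}$. Since $\log(1/q)\le p/\eps$, it follows that $r=\Omega(\log n/p)$. Finally, the minimality of $r$ gives
\[
1\ge f(n,r-1,p)\ge(n/r)^{r-1}e^{-2na/q},
\]
so $a=\Omega(r\log n/n)$. This proves~(i).

For $1\le k<n/2$ we have $\binom n{k+1}\ge\binom nk$. The ratio in~(ii) is therefore at least
\[
\left(\frac{1-q^{k+1}}{1-q^k}\right)^{n-k}\ge(1+pq^k)^{n/2}.
\]
If $k\le r$, then $npq^k\ge npa=\Theta(\log^2n)$, and~(ii) follows.
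\end{proof}

For the process, we tune $p$ as in~\cite{MPP}. Only one value of $m$ is sought, so we can then pass between the two models by averaging.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Consider the continuous function $p\mapsto pn\,f(n,k-1,p)$. At $p=n^{-1/3+\eps/2}$ it is below $1$, since $1-q^{k-1}\le kp\le n^{-\eps/2}$. At $p=1-e^{-2/\eps}$ it is above $1$, since $q^{k-1}=O(n^{-2})$. Choose $p$ in between with $f(n,k-1,p)=1/(pn)$. By Lemma~\ref{lem:r}(ii), we have $r=k$, and~\eqref{eq:hyp} holds.

By Theorem~\ref{thm:main} and~\eqref{eq:degrees}, there is a constant $\delta>0$ such that $\sG(n,p)$ a.a.s.\ has the following property: $\gamma=k$, $\delta pn\le b\le4pn$, and all degrees lie in $[pn/2,2pn]$. The probability of this property in $\sG(n,p)$ is a weighted average of its probabilities in the graphs $\G(n,m)$. So for some $m=m_n$ it holds a.a.s.\ in $\G(n,m)$, and the condition on the degrees forces $m=\Theta(pn^2)$.
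\end{proof}

The next proof follows the picture in~\cite{MPP}. As $n$ grows, $f(n,r_n,p_n)$ decreases slowly and jumps up whenever $r_n$ increases, so it is rarely small.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
By Theorem~\ref{thm:main}, it suffices to show that the set $I$ of those $n$ which satisfy~\eqref{eq:hyp} is dense. Put
\[
\Phi_k(n)=\log\big(p_nn\,f(n,k,p_n)\big)\qquad\text{and}\qquad\phi_n=\Phi_{r_n}(n).
\]
Thus $r_n$ is the least $k$ with $\Phi_k(n)>0$, and $0<\phi_n<4\log n$ whenever $n\notin I$.

Let $|k-r_n|\le1$, and write $x=(1-p_n)^k$ and $y=(1-p_{n+1})^k$. By Lemma~\ref{lem:r}(i), and since $h_n=O(1)$, we have $x=\Theta(\log^2n/(p_nn))$ and
\[
y/x=\big(1+\Theta(p_nh_n/n)\big)^k=1+\Theta(h_n\log n/n).
\]
Now
\[
\Phi_k(n+1)-\Phi_k(n)=\log\frac{p_{n+1}(n+1)^2}{p_nn(n+1-k)}+\log(1-y)+(n-k)\log\frac{1-y}{1-x}.
\]
The three terms are $O(k/n)=o(x)$, $-\Theta(x)$ and $-\Theta(xh_n\log n)$, respectively. Their sum is $-\Theta(s_n)$, where
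\[
s_n=(1+h_n\log n)\frac{\log^2n}{p_nn}=o(1).
\]
Hence $\Phi_{r_n-1}(n+1)<0$, while $\Phi_{r_n+1}(n+1)=\Omega(\log^2n)$ by Lemma~\ref{lem:r}(ii). As $\Phi_k$ increases with $k$, there are just two possibilities:
\begin{equation}\label{eq:step}
r_{n+1}=r_n\ \text{ and }\ \phi_{n+1}=\phi_n-\Theta(s_n),
\qquad\text{or}\qquad
r_{n+1}=r_n+1\ \text{ and }\ \phi_{n+1}=\Omega(\log^2n).
\end{equation}

Let $N$ be large. For $n\in[N,2N]$ we have $p_n=\Theta(p_N)$, and $1+h_n\log N$ is non-increasing in $n$ with values between $1$ and $O(\log N)$. So the integers in $[N,2N]$ split into $O(\log\log N)$ intervals, on each of which $s_n$ varies by at most a constant factor.

Take one such interval $K$, and let $s=\Omega(\log^2N/N)$ be the least value of $s_n$ on it. Cut $K$ into maximal runs on which $r_n$ is constant. By~\eqref{eq:step}, each run has $O(\log N/s)$ members outside $I$. Moreover, any run other than the first that has such a member is of length $\Omega(\log^2N/s)$. Therefore
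\[
|K\setminus I|=O\left(\frac{\log N}{s}+\frac{|K|}{\log N}\right)=O\left(\frac N{\log N}\right).
\]
Summing over $K$ shows that $I$ misses only $o(N)$ integers in $[N,2N]$, so $I$ is dense.
\end{proof}

\section{Second moment ingredients}\label{sec:second}

In this section we assume~\eqref{eq:hyp} and $\log^2n/\sqrt n\ll p\le1-\eps$. Let $\cD$ be the family of dominating $r$-sets of $\sG(n,p)$, and let $Z_v$ be the number of its members that contain the vertex $v$. Put
\[
\mu=\ex|\cD|=f(n,r,p),\qquad z=\ex Z_v=\binom{n-1}{r-1}(1-a)^{n-r}=\frac{r\mu}n,\qquad\eta=\frac{\log^4n}{p^2n}=o(1).
\]
By Lemma~\ref{lem:r}(i), each of $r^2/n$, $ra$ and $npa^2$ is $O(\eta)$, and both $a$ and $\eta$ are at least $1/n$.

For $1\le i\le r$, the number of ordered pairs $(D,D')$ of $r$-sets that both contain a given vertex and have $|D\cap D'|=i$ is
\[
M_i=\binom{n-1}{r-1}\binom{r-1}{i-1}\binom{n-r}{r-i}.
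\]
For such a pair there are $n-2r+i$ vertices outside $D\cup D'$. Each of them, independently, has a neighbour in both $D$ and $D'$ with probability
\[
\theta_i=1-2a+aq^{r-i}.
\]
As in~\cite{WG,GLS}, we ignore the edges inside $D\cup D'$. The next proposition is the only second moment calculation we need. The factor $q^{1-i}\ge1$ in it is there for use in Lemma~\ref{lem:Y}. We treat small overlaps by a ratio test, as in~\cite{MPP}, and large ones by concavity, as in~\cite{GLS}.

\begin{prop}\label{prop:sum}
Let $t_i=q^{1-i}M_i\,\theta_i^{\,n-2r}$. Then $\sum_{i=1}^rt_i\le(1+O(\eta))z^2$.
\end{prop}

\begin{proof}
Since $M_1\le\binom{n-1}{r-1}^2$ and $\theta_1=(1-a)^2+pa^2/q$, we have
\[
t_1/z^2\le(1-a)^{-2r}\big(1+O(pa^2)\big)^n=1+O(\eta).
\]
We split the sum at $r-J$, where $J=\sqrt{\log n}/p=o(r)$. Note that $q^J\le e^{-\sqrt{\log n}}$.

Suppose first that $i+1\le r-J$. Then $\theta_{i+1}-\theta_i=paq^{r-i-1}\le paq^J$ and $\theta_i\ge1/2$, so
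\[
\frac{t_{i+1}}{t_i}=\frac{(r-i)^2}{qi(n-2r+i+1)}\left(\frac{\theta_{i+1}}{\theta_i}\right)^{n-2r}=O\left(\frac{r^2}n\,e^{2npaq^J}\right)=O(\eta),
\]
because $npa=O(\log^2n)$. By comparison with a geometric series, the terms with $i\le r-J$ add up to at most $(1+O(\eta))t_1$.

Now let $i=r-j$ with $0\le j<J$. By concavity, $1-q^j\ge(j/J)(1-q^J)\ge j/(2J)$. Hence
\[
\theta_i=1-a-a(1-q^j)\le(1-a)e^{-aj/(2J)}.
\]
As $na/J=\Theta(\log^{3/2}n)$, this gives $\theta_i^{\,n-2r}\le(1-a)^{n-2r}n^{-2j}$. Also $M_i\le\binom{n-1}{r-1}n^{2j}$ and $q^{1-i}\le1/a\le n$. Therefore $t_i\le nz(1-a)^{-r}\le2nz$. By~\eqref{eq:hyp}, these terms add up to at most
\[
2rnz=2n^2z^2/\mu\le2z^2/n=O(\eta z^2).\qedhere
\]
\end{proof}

The first sum of squares measures how evenly $\cD$ covers the vertices.

\begin{cor}\label{cor:Z}
The sum $\Sigma_1=\sum_v(Z_v-z)^2$ satisfies $\ex\Sigma_1=O(\eta nz^2)$. Moreover, a.a.s.\ $|\cD|=(1+o(1))\mu$ and $\gamma(\sG(n,p))=r$.
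\end{cor}

\begin{proof}
We have $\ex Z_v^2\le\sum_iM_i\,\theta_i^{\,n-2r}\le\sum_it_i$, so $\var Z_v=O(\eta z^2)$. This gives the first claim. Since $r(|\cD|-\mu)=\sum_v(Z_v-z)$, the Cauchy--Schwarz inequality yields
\[
\ex(|\cD|-\mu)^2\le\frac n{r^2}\,\ex\Sigma_1=O(\eta\mu^2)=o(\mu^2).
\]
So a.a.s.\ $|\cD|=(1+o(1))\mu>0$. Finally, if $\gamma(\sG(n,p))<r$ then there is a dominating set of size exactly $r-1$, which has probability at most $f(n,r-1,p)\le1/(pn)=o(1)$.
\end{proof}

The second sum of squares concerns vertices with few neighbours in a dominating set. Fix a constant $\beta\in(0,1)$ so small that $4\beta(\log(1/\beta)+1/\eps)\le\eps$, and put $L=\beta pr$. For distinct vertices $u$ and $v$, let
\[
Y_{uv}=\big|\{D\in\cD : v\in D,\ u\notin D,\ |N(u)\cap D|\le L\}\big|,
\]
where $N(u)$ is the set of neighbours of $u$.

\begin{lem}\label{lem:Y}
The sum $\Sigma_2=\sum_{u\ne v}Y_{uv}^2$, taken over ordered pairs, satisfies $\ex\Sigma_2=O(n^\eps\eta^2\mu^2)$.
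\end{lem}

\begin{proof}
Let $D$ and $D'$ be $r$-sets that contain $v$, avoid $u$, and have $i$ common vertices. The number $W$ of neighbours of $u$ in $D\cup D'$ has distribution $\Bin(2r-i,p)$. By Markov's inequality applied to $\beta^W$,
\[
\pr(W\le2L)\le\beta^{-2L}(q+\beta p)^{2r-i}\le\beta^{-2L}e^{2L/q}\,q^{2r-i}\le n^\eps a^2q^{-i}.
\]
The last step uses $2L\le4\beta\log n$, $q\ge\eps$ and the choice of $\beta$.

If both sets are counted by $Y_{uv}$, then $W\le2L$. In addition, each vertex outside $D\cup D'\cup\{u\}$ has a neighbour in both sets, and there are at least $n-2r$ such vertices. These events depend on disjoint sets of pairs, so Proposition~\ref{prop:sum} gives
\[
\ex Y_{uv}^2\le n^\eps a^2\sum_{i=1}^rq^{-i}M_i\,\theta_i^{\,n-2r}=O(n^\eps a^2z^2).
\]
Now sum over $u$ and $v$, and use $naz=ra\mu=O(\eta\mu)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

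Part~(i) is contained in Corollary~\ref{cor:Z}. In part~(ii), the estimate for $\Delta$ and the upper bound on $b$ follow from~\eqref{eq:upper} and~\eqref{eq:degrees}. It remains to bound $b$ from below.

Since $p^3n\ge n^{3\eps}$, we have
\[
\eta/p\le n^{-3\eps}\log^4n\qquad\text{and}\qquad pn\cdot n^\eps\eta^2\le n^{-2\eps}\log^8n.
\]
By Corollary~\ref{cor:Z}, Lemma~\ref{lem:Y} and Markov's inequality, $G=\sG(n,p)$ a.a.s.\ satisfies
\begin{equation}\label{eq:good}
\gamma(G)=r,\qquad|\cD|\ge\frac34\mu,\qquad\Sigma_1\le\frac{pnz^2}{\log n},\qquad\Sigma_2\le\frac{\mu^2}{pn\log n}.
\end{equation}
The rest of the argument is deterministic. Let $G$ satisfy~\eqref{eq:good}, let $B$ be any set of at most $\beta pn/4$ edges of $G$, and let $S$ be the set of their endpoints. We show that some member of $\cD$ dominates $G-B$.

First we count the sets $D\in\cD$ with $|D\cap S|>L$. By the Cauchy--Schwarz inequality, and since $|S|\le\beta pn/2$,
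\[
\sum_{D\in\cD}|D\cap S|=\sum_{v\in S}Z_v\le|S|z+\sqrt{|S|\,\Sigma_1}\le\Big(\frac\beta2+o(1)\Big)pnz=\Big(\frac12+o(1)\Big)L\mu.
\]
So there are at most $(1/2+o(1))\mu$ such sets.

Now suppose that $D\in\cD$ has $|D\cap S|\le L$ and does not dominate $G-B$. Then there is a vertex $u\notin D$ all of whose edges to $D$ lie in $B$. At least one such edge $uv$ exists, because $D$ dominates $G$. Moreover $N(u)\cap D\subseteq D\cap S$, so $D$ is counted by $Y_{uv}$. By the Cauchy--Schwarz inequality again, the number of these sets is at most
\[
\sum_{(u,v):\,uv\in B}Y_{uv}\le\sqrt{2|B|\,\Sigma_2}\le\frac{\mu}{\sqrt{\log n}}.
\]

Altogether, at most $(1/2+o(1))\mu<|\cD|$ members of $\cD$ fail to dominate $G-B$, where the error term does not depend on $B$. Hence $\gamma(G-B)=r$ for every such $B$, and $b(G)>\beta pn/4$. \qed

\end{document}
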